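# The Chekhov–Mazzocco brackets: a short proof and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco state that exactly three quadratic brackets between $B\in GL_N$ and a bilinear form $A$ make the map $(B,A)\mapsto BAB^T$ Poisson. We give a short proof that their three brackets have this property. Their uniqueness assertion cannot be proved, because it is false for every $N$. We replace it by a complete classification, for all $N$ and with no ansatz, and we identify a class of brackets in which the answer is exactly three. The proofs use only linear algebra.

## 1. Introduction

Let $\mathfrak g=\mathfrak{gl}_N(\mathbb C)$, let $W$ be the space of $N\times N$ matrices $A=(a_{ij})$, and let $B=(b_{ij})\in GL_N$. Put
$$r=\sum_{i,j}\bigl(1+\operatorname{sgn}(i-j)\bigr)E_{ij}\otimes E_{ji}.$$
Numerical subscripts on tensors denote tensor slots, and $t_1,t_2$ denote partial transposes. As in [1, 2], we are given the Poisson brackets
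$$
\begin{aligned}
\{a_{ij},a_{kl}\}={}&(\operatorname{sgn}(i-k)+\operatorname{sgn}(j-l))\,a_{il}a_{kj}\\
&+(\operatorname{sgn}(j-k)+1)\,a_{ik}a_{jl}+(\operatorname{sgn}(i-l)-1)\,a_{lj}a_{ki},
\end{aligned}\tag{1}
$$
$$\{b_{ij},b_{kl}\}=(\operatorname{sgn}(i-k)+\operatorname{sgn}(j-l))\,b_{il}b_{kj}.\tag{2}$$

A *mixed bracket* is a choice of functions $\{b_{ij},a_{kl}\}$ bilinear in $B$ and $A$. These are the quadratic brackets considered in [2]. Call a mixed bracket *admissible* if, together with (1) and (2),

- **(a)** it makes $\mu(B,A)=BAB^T$ a bracket-preserving map to $W$ with the bracket (1);
- **(b)** it satisfies the Jacobi identity.

The main theorem of Chekhov and Mazzocco [2, Theorem 2.1] asserts that there are exactly three admissible brackets, namely
$$\{B_1,A_2\}=B_1Q_{12}A_2+B_1A_2Q_{12}^{t_2}\tag{3}$$
with $Q=0$, $Q=-r^{t_2}$ or $Q=r^{t_1}$.

### The uniqueness assertion is false

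Let $\mathcal E_B,\mathcal E_A$ be the Euler vector fields of the two factors. They commute, and by homogeneity they preserve any admissible bivector $\pi$. Hence $\pi+\lambda\,\mathcal E_B\wedge\mathcal E_A$ is Poisson for every $\lambda\in\mathbb C$. The map $\mu$ sends both fields to multiples of the Euler field of $W$, so it kills their wedge product.

Thus adding $\lambda b_{ij}a_{kl}$ to $\{b_{ij},a_{kl}\}$ preserves admissibility, and the number of admissible brackets is never three. Less trivial counterexamples appear below.

### Results

Call $Q\in\mathfrak g\otimes\mathfrak g$ *symmetric* if $Q_{12}=Q_{21}$.

**Theorem 1.** *For every $N$, a mixed bracket is admissible if and only if it has the form (3), where $Q$ is symmetric and*
$$[r_{12},Q_{13}+Q_{23}]+[Q_{13},Q_{23}]=0.\tag{4}$$

**Theorem 2.** *The brackets (3) with $Q=0,\,-r^{t_2},\,r^{t_1}$ are admissible. For $N\ge2$ they are the only admissible ones with $Q$ in the linear span of $r,\ r^{t_1},\ r^{t_2},\ r^{t_1t_2}$.*

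To list all solutions, put $\alpha_i=e_i-e_{i+1}\in\mathbb C^N$. A *datum* consists of:

- a subset $I\subset\{1,\dots,N-1\}$ and an involution $\tau$ of $I$ (possibly the identity) that preserves adjacency, $|i-j|=1$;
- signs $\varepsilon_i=\varepsilon_{\tau i}$ for $i\in I$, equal at adjacent elements of $I$;
- nonzero numbers $c_i=c_{\tau i}$ for $i\in I$;
- a symmetric $N\times N$ matrix $D=(d_{kl})$ with $D\alpha_i=\varepsilon_i\alpha_{\tau i}$ for $i\in I$.

Such a $D$ always exists. Indeed, $\alpha_i\mapsto\varepsilon_i\alpha_{\tau i}$ is an isometric involution of $\operatorname{span}(\alpha_i:i\in I)$, hence self-adjoint. It can be extended by any self-adjoint operator on the orthogonal complement.

Let $J=\{i,\dots,j-1\}\subset I$ be a nonempty interval, with sign $\varepsilon_J$. Put $E_J=E_{ij}$ if $\varepsilon_J=1$, and $E_J=E_{ji}$ otherwise. Put $c_J=\prod_{k\in J}c_k$ if $\tau$ is increasing on $J$, and $c_J=(-1)^{|J|-1}\prod_{k\in J}c_k$ if it is decreasing.

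**Theorem 3.** *The symmetric solutions of (4), and hence the admissible brackets, correspond bijectively to the data, by*
$$Q=\sum_{k,l}d_{kl}\,E_{kk}\otimes E_{ll}+2\sum_J\varepsilon_Jc_J\,E_J\otimes E_{\tau J}.\tag{5}$$

Taking $I=\{1,\dots,N-1\}$, $\tau=\mathrm{id}$, $c_i=1$, $\varepsilon_i=\pm1$ and $D=\pm\mathbf 1$ gives $r^{t_1}$ and $-r^{t_2}$. Taking $I=\emptyset$ gives all symmetric diagonal tensors, including $0$. For $N=3$, the reflection of the Dynkin diagram gives
$$Q=-\sum_{k=1}^3E_{kk}\otimes E_{4-k,4-k}+2(E_{12}\otimes E_{23}+E_{23}\otimes E_{12}-E_{13}\otimes E_{13}).$$
This solution cannot be obtained from the three in [2] by conjugating with diagonal matrices and adding diagonal tensors.

### Previous work and what is new

The three brackets are due to Chekhov and Mazzocco. Their argument is the only one I know for the theorem, and I know of no earlier correction. It assumes the ansatz $B_1QA_2+B_1A_2R$ and reports the outcome of the Jacobi computations without displaying them. For $Q=-r^{t_2}$, a quantum version is verified in [2, §8] by long chains of $R$-matrix identities. The classification is also announced in the journal article [3]. My references are to the arXiv text [2].

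The simplification here comes from writing (1) as the action of $r$ minus a $GL_N$-equivariant operator. That operator drops out of every computation. Condition (a) becomes the symmetry of $Q$, and both mixed Jacobi identities become the single equation (4).

Section 2 gives this short argument and proves Theorem 2 on its own. Sections 3 and 4 contain the further new results: the solution of (4), and a proof that the form (3) is forced.

Several ideas are borrowed, although no theorem from these sources is used. Brackets such as (3) are mixed products in the sense of Lu and Mouquin [6], who construct such structures from Drinfeld twists. The contraction in Section 3 is the canonical derivation of a Lie bialgebra, the bracket composed with the cobracket [5]. Describing solutions by isometries of sets of simple roots follows Belavin and Drinfeld [4].

## 2. The short proof

The Lie algebra $\mathfrak g$ acts faithfully on $W=\mathbb C^N\otimes\mathbb C^N$ by $x\cdot A=xA+Ax^T$. With $\langle\xi,A\rangle=\operatorname{tr}(\xi^TA)$, we have $\langle\xi,x\cdot A\rangle=\langle x^T\cdot\xi,A\rangle$.

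Write $\mathbf a$ for $A$ regarded as a vector of $W$. In a slot occupied by $\mathbf a$, elements of $\mathfrak g$ act by this representation. The $(ij,kl)$ component of $r_{12}\mathbf a_1\mathbf a_2$ is then
$$(2+\operatorname{sgn}(i-k)+\operatorname{sgn}(j-l))a_{il}a_{kj}+(1+\operatorname{sgn}(j-k))a_{ik}a_{jl}+(1+\operatorname{sgn}(i-l))a_{lj}a_{ki}.$$
It exceeds (1) by $2a_{il}a_{kj}+2a_{lj}a_{ki}$. So (1), (2) and (3) read
$$\{\mathbf a_1,\mathbf a_2\}=(r_{12}-K)\mathbf a_1\mathbf a_2,\qquad \{B_1,B_2\}=[r_{12},B_1B_2],\qquad \{B_1,\mathbf a_2\}=B_1Q_{12}\mathbf a_2.\tag{6}$$
Here $K$ is twice the sum of two permutations of the factors of $W\otimes W=(\mathbb C^N)^{\otimes4}$. In particular, **$K$ commutes with the diagonal action of $GL_N$**.

For any mixed bracket and fixed $B$, put
$$T(A,\xi)=B^{-1}\{B,\langle\xi,A\rangle\}\in\mathfrak g.$$
This is bilinear in $A$ and $\xi$. For the bracket (3) with $Q=\sum_p x_p\otimes y_p$, it is
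$$T(A,\xi)=\sum_p x_p\,\langle\xi,y_p\cdot A\rangle.\tag{7}$$

**Lemma 4.** *Condition (a) holds if and only if, for all $B,A,\xi,\xi'$,*
$$\langle\xi,T(A,\xi')\cdot A\rangle=\langle\xi',T(A,\xi)\cdot A\rangle.\tag{8}$$
*A map of the form (7) satisfies (8) if and only if $Q$ is symmetric.*

*Proof.* The differential of $\mu$ sends the tangent vector $xB$ to $x\cdot\mu$. It sends both $Bx$ (tangent to $GL_N$) and $x\cdot A$ (tangent to $W$) to $B(x\cdot A)B^T$. Hence the images of the terms $-B_1B_2r_{12}$ and $r_{12}\mathbf a_1\mathbf a_2$ in (6) cancel. The terms $r_{12}B_1B_2$ and $-K\mathbf a_1\mathbf a_2$ give $(r_{12}-K)\mu_1\mu_2$, which is the required bracket.

So (a) says that the mixed part of the bivector maps to zero. Write that part as $\sum_p Bx_p\wedge Y_p$ with $Y_p\in W$. It maps to zero exactly when $\sum_p(x_p\cdot A)\wedge Y_p=0$, which is (8).

A symmetric $Q$ clearly satisfies (8). For the converse we may assume $N\ge2$. Take $A$ symmetric, $\xi=ff^T$ and $\xi'=gg^T$, with $f,g$ independent. With $u=Af$ and $v=Ag$, equation (8) becomes
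$$(f\otimes g)^T(Q_{12}-Q_{21})(u\otimes v)=0.$$
As $A$ varies, $(u,v)$ runs over all pairs with $g^Tu=f^Tv$. Rescaling $u$, we get the identity for generic $(u,v)$. Hence $Q_{12}=Q_{21}$. ∎

**Lemma 5.** *For symmetric $Q$, the bracket (3) satisfies (b) if and only if (4) holds.*

*Proof.* Let $Y\in\mathfrak g^{\otimes3}$ be the left side of (4). Put $U=Q_{13}$ and $V=Q_{23}$. By (6) and the Leibniz rule,
$$
\begin{aligned}
\{\{B_1,B_2\},\mathbf a_3\}&=[r_{12},B_1B_2(U+V)]\,\mathbf a_3,\\
\{B_1,\{B_2,\mathbf a_3\}\}&=\bigl([r_{12},B_1B_2]V+B_1B_2VU\bigr)\mathbf a_3,\\
\{\{B_1,\mathbf a_3\},B_2\}&=\bigl([r_{12},B_1B_2]U-B_1B_2UV\bigr)\mathbf a_3.
\end{aligned}
$$
The Jacobi identity says that the first line is the sum of the other two. The difference is $B_1B_2Y\mathbf a_3$, which vanishes identically if and only if $Y=0$.

By symmetry, $Q_{31}=U$ and $Q_{32}=V$. With $L=r_{12}-K$ we get
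$$
\begin{aligned}
\{B_3,\{\mathbf a_1,\mathbf a_2\}\}&=B_3\,L(U+V)\,\mathbf a_1\mathbf a_2,\\
\{\{B_3,\mathbf a_1\},\mathbf a_2\}&=B_3(UL+VU)\,\mathbf a_1\mathbf a_2,\\
\{\mathbf a_1,\{B_3,\mathbf a_2\}\}&=B_3(VL-UV)\,\mathbf a_1\mathbf a_2.
\end{aligned}
$$
Since $K$ commutes with $U+V$, the difference is now $B_3Y\mathbf a_1\mathbf a_2$. It also vanishes when $Y=0$. The unmixed Jacobi identities hold because (1) and (2) are Poisson. ∎

Write $Q=\sum E_{ij}\otimes q_{ij}$. For $x\in\mathfrak g$, the tensor $[r,x_1+x_2]$ is the linearization of (2) at $B=\mathbf 1$. So (4) is equivalent to
$$[q_{ij},q_{kl}]=(\operatorname{sgn}(k-i)+\operatorname{sgn}(l-j))(\delta_{jk}q_{il}+\delta_{il}q_{kj}).\tag{9}$$
Let $\mathfrak n_+$ and $\mathfrak n_-$ be the strictly upper and lower triangular matrices. Sorting the index pairs into diagonal, upper and lower ones, (9) says exactly the following.

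- **(R1)** $[q_{ii},q_{kl}]=\operatorname{sgn}(l-k)(\delta_{ik}-\delta_{il})\,q_{kl}$ for all $i,k,l$.
- **(R2)** The two maps $\mathfrak n_\pm\to\mathfrak g$, $E_{ij}\mapsto\pm\frac12q_{ij}$, are Lie algebra homomorphisms, and their images commute with each other.

**Proof of Theorem 2.** The case $Q=0$ is clear. The tensors
$$r^{t_1}=\sum_iE_{ii}\otimes E_{ii}+2\sum_{i<j}E_{ij}\otimes E_{ij},\qquad -r^{t_2}=-\sum_iE_{ii}\otimes E_{ii}-2\sum_{i>j}E_{ij}\otimes E_{ij}$$
are symmetric. For both, (R1) is the relation $[E_{ii},E_{kl}]=(\delta_{ik}-\delta_{il})E_{kl}$. In (R2), one map is the inclusion and the other is zero. By Lemmas 4 and 5, the three brackets are admissible.

Conversely, let $P=\sum E_{ij}\otimes E_{ji}$. Since $r^{t_1t_2}=r_{21}=2P-r$, a symmetric $Q$ in the given span has the form $ar^{t_1}+br^{t_2}+cP$. With $s=a+b+c$, we have
$$q_{11}=sE_{11},\qquad q_{12}=2aE_{12}+cE_{21},\qquad q_{21}=2bE_{21}+cE_{12}.$$
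By (R1), $[q_{11},q_{12}]=q_{12}$ and $[q_{11},q_{21}]=q_{21}$. These give $sa=a$, $sb=-b$ and $sc=c=-sc$. So $c=0$, and $(a,b)$ is $(0,0)$, $(1,0)$ or $(0,-1)$. ∎

## 3. All solutions: proof of Theorem 3

For a root $\alpha=e_k-e_l$, write $E_\alpha=E_{kl}$ and $q_\alpha=q_{kl}$. Call $l-k$ the *height* of $E_{kl}$. Let $\alpha^+$ be the positive root among $\pm\alpha$, so that (R1) reads $[q_{ii},q_\alpha]=(\alpha^+)_i\,q_\alpha$. Note also that
$$q_{ii}=\sum_l d_{il}E_{ll}\quad\Longrightarrow\quad[q_{ii},E_\beta]=(D\beta)_i\,E_\beta.\tag{10}$$

**Every datum gives a solution.** The tensor (5) is symmetric, because $\varepsilon_{\tau J}=\varepsilon_J$ and $c_{\tau J}=c_J$. The matrix $D$ sends the root of $E_{\tau J}$ to $\sum_{i\in J}\alpha_i$, so (10) gives (R1).

The maps in (R2) send $E_J$ to $c_JE_{\tau J}$ and kill all other matrix units. For intervals of the same sign, $[E_J,E_{J'}]=\pm E_{J\cup J'}$ if they are disjoint and adjacent, and the commutator is zero otherwise. Applying $\tau$ changes this sign exactly when $\tau$ is decreasing on $J\cup J'$. That is also exactly when $c_{J\cup J'}=-c_Jc_{J'}$. The killed matrix units span ideals of $\mathfrak n_\pm$, so both maps are homomorphisms.

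For intervals of opposite signs, $E_J$ and $E_{J'}$ have no index in common. So the two images commute.

**Every solution comes from a datum.** Let $Q=\sum x_p\otimes y_p$ be a symmetric solution. Setting $k=j$ in (9) and summing over $j$ gives $\sum_j[q_{ij},q_{jl}]=2(l-i)q_{il}$. Therefore
$$2\sum_{i,l}(l-i)\,E_{il}\otimes q_{il}=\sum_{p,p'}x_px_{p'}\otimes[y_p,y_{p'}]=\tfrac12\sum_{p,p'}[x_p,x_{p'}]\otimes[y_p,y_{p'}].$$
The right side is symmetric because $Q$ is. Comparing the left side with its flip shows that **$Q$ only pairs matrix units of equal height**.

In particular, $q_{ii}=\sum_l d_{il}E_{ll}$ for a symmetric matrix $D$. If $E_\alpha\otimes E_\beta$ occurs in $Q$, so does $E_\beta\otimes E_\alpha$. Then (R1) and (10) give
$$D\beta=\alpha^+,\qquad D\alpha=\beta^+.$$
Since $\alpha$ and $\beta$ have the same sign, $\beta$ is determined by $\alpha$. Moreover $q_\alpha$ and $q_{-\alpha}$ cannot both be nonzero, since $D\alpha$ and $-D\alpha$ cannot both be positive roots.

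Let $I$ be the set of $i$ such that $q_{\varepsilon_i\alpha_i}\neq0$ for some sign $\varepsilon_i$, which is then unique. By the preceding paragraph,
$$q_{\varepsilon_i\alpha_i}=2\varepsilon_ic_i\,E_{\varepsilon_i\alpha_{\tau i}},\qquad D\alpha_i=\varepsilon_i\alpha_{\tau i},$$
for a unique index $\tau i$ and a unique $c_i\ne0$. The symmetry of $Q$ shows that $\tau$ is an involution of $I$ preserving $\varepsilon$ and $c$. The symmetry of $D$, applied to $\alpha_i$ and $\alpha_{\tau j}$, gives
$$\varepsilon_i\,(\alpha_{\tau i},\alpha_{\tau j})=\varepsilon_j\,(\alpha_i,\alpha_j).$$
For $i\ne j$, both inner products lie in $\{0,-1\}$. So $\tau$ preserves adjacency, and adjacent elements have the same sign.

We have obtained a datum. Its solution (5) has the same $q_{ij}$ as $Q$ for $|i-j|\le1$, and hence for all $i,j$ by (R2). The datum is read off from $Q$, and $Q$ from the bracket (3), so the correspondence is bijective. ∎

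## 4. No ansatz is needed: proof of Theorem 1

By Lemmas 4 and 5, it remains to show that every admissible bracket has the form (3). This is obvious for $N=1$, so let $N\ge2$.

In this section $S,\sigma$ denote symmetric matrices and $\Lambda,\eta$ denote skew ones, with or without primes.

**Lemma 6.** *Let $x(S)\in\mathfrak g$ be linear in $S$, and suppose that $x(S)\cdot S'=\pm x(S')\cdot S$ for all $S,S'$, with a fixed sign. Then $x(S)=SC$ for a matrix $C$ with $C^T=\pm C$.*

*Proof.* Put $x_u=x(uu^T)$. In the symmetric algebra of $\mathbb C^N$, the hypothesis gives $(x_uv)\,v=\pm(x_vu)\,u$. By unique factorization, $x_uv\in\mathbb Cu$ when $u,v$ are independent, and hence for all $v$.

Write $x_uv=c(u,v)u$, with $c(0,v)=0$. Then $c$ is linear in $v$ and $c(u,v)=\pm c(v,u)$. So $c(u,v)=u^TCv$ with $C^T=\pm C$, and $x(uu^T)=uu^TC$. The matrices $uu^T$ span the symmetric matrices. ∎

Fix $B$. In (8), put $A=S+\Lambda$, take each of $\xi,\xi'$ symmetric or skew, and separate the degrees in $S$ and $\Lambda$. Among the resulting equations are
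$$T(\Lambda,\sigma)\cdot\Lambda=0,\qquad T(\Lambda,\sigma)^T\cdot\sigma'=T(\Lambda,\sigma')^T\cdot\sigma,\tag{11}$$
$$T(S,\eta)\cdot S=0,\qquad T(S,\eta)^T\cdot\eta'=T(S,\eta')^T\cdot\eta,\tag{12}$$
$$\langle\eta,T(S,\sigma)\cdot\Lambda\rangle=\langle\sigma,T(\Lambda,\eta)\cdot S\rangle.\tag{13}$$

Fix $\Lambda\ne0$. By Lemma 6 and the second equation of (11), $T(\Lambda,\sigma)=C\sigma$ with $C$ symmetric. Put $\sigma=uu^T$ in the first equation and apply the result to $u$. This gives $(u^TCu)\Lambda u=0$ for all $u$, so $C=0$. Thus
$$T(\Lambda,\sigma)=0.\tag{14}$$

### 4.1. The case $N\ge3$

Here condition (a) alone suffices.

**Step 1: $T(S,\eta)=0$.** Polarize the first equation of (12) and apply Lemma 6. We get $T(S,\eta)=S\omega_\eta$, with $\omega_\eta$ skew and linear in $\eta$. For $S=uu^T$, the second equation becomes
$$\omega_\eta u\wedge\eta'u=\omega_{\eta'}u\wedge\eta u.$$
For $u\ne0$, the vectors $\eta'u$ fill a space of dimension $N-1\ge2$. So $\eta u=0$ implies $\omega_\eta u=0$.

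For $\eta_{ij}=E_{ij}-E_{ji}$, this forces $\omega_{\eta_{ij}}=\lambda_{ij}\eta_{ij}$ with $\lambda_{ij}=\lambda_{ji}$. For distinct $i,j,k$, taking $(\eta,\eta',u)=(\eta_{ij},\eta_{ik},e_i)$ gives $\lambda_{ij}=-\lambda_{ik}$. Then $\lambda_{ij}=-\lambda_{ik}=\lambda_{jk}=-\lambda_{ij}$, so $\omega=0$.

**Step 2: $T$ has the form (7).** For $N\ge3$, the algebra $\mathfrak g$ acts faithfully on skew matrices. So the functionals $x\mapsto\langle\eta,x\cdot\Lambda\rangle$ span $\mathfrak g^*$. By (13), every entry of $T(S,\sigma)$ therefore has the form $\langle\sigma,y\cdot S\rangle$ for a fixed $y\in\mathfrak g$. That is, (7) holds on symmetric arguments for some $Q$.

The proof of Lemma 4 used only symmetric arguments, so $Q$ is symmetric. Substitute this back into (13). Since $\mathfrak g$ acts faithfully on symmetric matrices, (7) holds on skew arguments too. On mixed arguments both sides of (7) vanish, by (14) and Step 1.

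We now have
$$\{B_1,\mathbf a_2\}=B_1Q(B)\,\mathbf a_2,\quad\text{with $Q(B)$ symmetric and $B_1Q(B)$ linear in $B$.}\tag{15}$$

**Step 3: $Q(B)$ is constant.** By symmetry, $B_2Q(B)$ is also linear in $B$. Regard one column of the $N^2\times N^2$ matrix $Q(B)$ as an $N\times N$ matrix $Z(B)$. Then $BZ$ and $ZB^T$ are linear in $B$.

Let $b_i$ be the rows of $B$. Write $b_iZ=\sum_kb_kM_{ik}$ and $Zb_j^T=\sum_kM'_{jk}b_k^T$, with constant matrices $M_{ik},M'_{jk}$. Computing $b_iZb_j^T$ in two ways gives
$$\sum_kb_kM_{ik}b_j^T=\sum_kb_iM'_{jk}b_k^T.$$
Given $k\ne i$, choose $j\notin\{i,k\}$. The terms bilinear in $b_k,b_j$ give $M_{ik}=0$. For $i\neq j$, the terms bilinear in $b_i,b_j$ give $M_{ii}=M'_{jj}$. Since $N\ge3$, all the $M_{ii}$ equal one matrix $M$. Thus $BZ=BM$, and $Z$ is constant.

### 4.2. The case $N=2$

Here we also use (b). Write
$$A=S+t\Omega,\qquad \Omega=E_{12}-E_{21},\qquad s=\tfrac12(a_{12}+a_{21}),\qquad d=\det S.$$
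Formula (1) says that $t$ is a Casimir of $W$ and that
$$\{a_{11},s\}=2(t-s)a_{11},\qquad\{s,a_{22}\}=2(t-s)a_{22},\qquad\{a_{11},a_{22}\}=4(t-s)s.\tag{16}$$
Hence $d$ is also a Casimir of $W$. The Casimir $F=d/t^2$ is $GL_2$-invariant.

**Step 1: $\{B,F\}=0$.** Work where $t\ne0$ and $d\ne0$. Take for $\xi$ in (8) the differential of $F$ at $A$. This shows that $z=B^{-1}\{B,F\}$ satisfies $z\cdot A=0$, so $zS$ is skew. Since $S\Omega S=d\,\Omega$, we get $z=\varphi v$, where $v=S\Omega$ and $\varphi$ is a scalar. As $\varphi B$ is linear in $B$, the rational function $\varphi$ depends only on $A$.

Let $M$ be the linear operator $B\mapsto\{B,a_{11}\}$. By (14), it does not depend on $t$. Let $R_x$ denote right multiplication by $x$. The Jacobi identity $\{\{B,F\},a_{11}\}=\{\{B,a_{11}\},F\}$ reads
$$[M,R_z]=R_{\{z,a_{11}\}}.$$
Multiplying by $R_z$ and taking the trace gives $\{\operatorname{tr}z^2,a_{11}\}=0$, where $\operatorname{tr}z^2=-2\varphi^2d$.

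If $\varphi\ne0$, it follows that $\{\varphi,a_{11}\}=0$, and so $[M,R_v]=R_{\{v,a_{11}\}}$. The left side is independent of $t$, while by (16) the right side is not. Hence $\varphi=0$.

**Step 2: (15) holds.** Each linear vector field $Y=\{b_{ij},\cdot\}$ on $W$ kills $F$, so $t\,Y(d)=2d\,Y(t)$. Thus $Y(t)=\lambda t$ and $Y(d)=2\lambda d$ for a constant $\lambda$. The linear field $Y-\lambda\mathcal E_A$ kills $t$ and the nondegenerate ternary form $d$. It therefore lies in $\mathfrak{so}(d)$, which is the image of $\mathfrak{sl}_2$ by a dimension count.

So each $Y$ is the action of an element of $\mathfrak g$. Together with Lemma 4, this gives (15).

**Step 3: $Q(B)$ is constant.** The entries of $\widetilde Q(B)=\det B\cdot Q(B)$ are quadratic forms in $B$. It suffices to show that they vanish when $\det B=0$.

We first treat the trace. By (15), $\{B,t\}=tX(B)$, where $X(B)=B\operatorname{tr}_2Q(B)$ is a linear vector field. The Jacobi identity for $b_{ij},b_{kl},t$ says that $X$ is a derivation of the bracket (2). Since $\det B$ is a Casimir of (2), so is $X(\det B)=\operatorname{tr}\widetilde Q$.

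Every quadratic Casimir of (2) is a multiple of $\det B$. Indeed, commuting with $b_{12}$ forces the form $\kappa b_{11}b_{22}+h(b_{12},b_{21})$, and commuting with $b_{11}$ then forces $h=-\kappa b_{12}b_{21}$. Hence $\operatorname{tr}\widetilde Q=0$ when $\det B=0$.

Now write a matrix of rank one as $B=p(\Omega n)^T$, so that its kernel is $\mathbb Cn$. By (15), $B_1\widetilde Q=B_2\widetilde Q=0$. Therefore
$$\widetilde Q=(n\otimes n)\,\gamma$$
for a bilinear form $\gamma$ on $\mathbb C^2$, which is symmetric because $\widetilde Q$ is.

Fix $p$. Both $n_1^2\gamma$ and $n_2^2\gamma$ are quadratic polynomials in the coordinates $n_1,n_2$ of $n$, so $\gamma$ does not depend on $n$. Finally, $\gamma(n,n)=\operatorname{tr}\widetilde Q=0$ for all $n$, so $\gamma=0$. This completes the proof of Theorem 1. ∎
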